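\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opi}{\otimes_{\pi}}
\newcommand{\oep}{\otimes_{\epsilon}}
\newcommand{\dt}{\delta_{\otimes}^{BM}}
\newcommand{\GL}{GL_{\otimes}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp Distance Estimates for Tensorial Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Unzueta and Higueras-Monta\~no characterized the unit balls of reasonable crossnorms on $\R^{d}=\R^{d_1}\otimes\cdots\otimes\R^{d_l}$, known as tensorial bodies. We prove a stable form of their theorem, with no dimensional constants and with the optimal exponent. For two factors, we compute exactly the distance from any $0$-symmetric convex body to the class of tensorial bodies. We also obtain the theorems of John and Gluskin for this class. If $2\leq d_1\leq\cdots\leq d_l$, every tensorial body is within a factor $d/\sqrt{d_{l-1}d_l}$ of a tensorial ellipsoid, and the diameter of the compactum of tensorial bodies is $d^2/(d_{l-1}d_l)$, up to a factor depending only on $\min\{l,d_l\}$.
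\end{abstract}

\maketitle

\section{Introduction}

A tensor product of normed spaces carries many natural norms, and several problems come down to deciding how far apart they are. In quantum information theory, such comparisons govern the volume of the set of separable states \cite{AS06} and the advantage of global over local strategies in XOR games \cite{ALPSW}. The monograph \cite{AS17} gives an account of the convex geometry involved.

For finite dimensional spaces with no tensor structure, two classical theorems settle the matter. By a theorem of F. John \cite{John}, a $0$-symmetric convex body in $\R^d$ is within a factor $\sqrt d$ of an ellipsoid, so the Banach-Mazur distance between two such bodies is at most $d$. E. Gluskin \cite{G81} showed that this last bound is attained up to an absolute constant.

\medskip

The corresponding theory in $\R^d=\R^{d_1}\otimes\cdots\otimes\R^{d_l}$, $2\leq d_1\leq\cdots\leq d_l$, was initiated by M. Fern\'andez-Unzueta and L. F. Higueras-Monta\~no \cite{FH}. A \textbf{tensorial body} is the unit ball of a reasonable crossnorm, for some choice of norms on the factors. The main theorem of that paper, \cite[Theorem 3.2]{FH}, states that a $0$-symmetric convex body $Q$ is tensorial precisely when
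\begin{equation}\label{eq:FH}
Q_1^a\opi\cdots\opi Q_l^a\subseteq Q\subseteq Q_1^a\oep\cdots\oep Q_l^a .
\end{equation}
Here $a$ is an arbitrary decomposable vector of $\partial Q$, and $Q_i^a$ is the section of $Q$ obtained by letting the $i$-th factor of $a$ vary. The same paper introduces a Banach-Mazur type distance $\dt$, in which only maps preserving decomposable vectors are allowed. Tensorial bodies form a compactum for this distance, and by \cite[Corollary 3.15]{FH} its diameter $\Delta:=\sup\dt(P,Q)$ satisfies
\begin{equation}\label{eq:old}
\Delta\leq(d_1\cdots d_{l-1})^2\,d .
\end{equation}
Two questions arise. How far from being tensorial is a body for which (\ref{eq:FH}) fails? And how far apart can two bodies be when it holds for both?

Later work has dealt with tensor products of convex bodies \cite{FH2} and with the topology of the space of tensorial bodies \cite{H,HJ}. The ratio between the projective and the injective norms is studied in \cite{ALPSW,AM}. In \cite{FV}, the Euclidean factors are fixed, and crossnorms subject to a bound on certain reflections are compared with the Frobenius norm. We are not aware of an earlier quantitative form of (\ref{eq:FH}), nor of an improvement of (\ref{eq:old}).

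\medskip

Our answer to the first question is the following. Let $\tau(Q)$ be the distance from $Q$ to the class of tensorial bodies, and let $\alpha_a(Q),\beta_a(Q)\geq1$ be the factors by which the two inclusions in (\ref{eq:FH}) fail. In Theorem \ref{thm:stable} we prove that
\[
\tau(Q)\leq\alpha_a(Q)\beta_a(Q)\leq\tau(Q)^{l+1}
\]
for every $Q$ and every $a$. The case $\tau(Q)=1$ is the characterization of \cite{FH}, and the exponent $l+1$ is optimal in all dimensions (Proposition \ref{prop:exponent}). We also show that the first inclusion in (\ref{eq:FH}) can be dropped if the second one is required for all $a$.

For $l=2$, when tensors are matrices, Theorem \ref{thm:spectral} identifies $\tau(Q)$ as the joint spectral radius of $\{AB^t:A\in Q,\ B\in Q^\circ\}$. It gives a criterion in which no bodies on the factors appear: $Q$ is tensorial if and only if $A_1B_1^tA_2B_2^t$ has spectral radius at most $1$ for all $A_1,A_2\in Q$ and $B_1,B_2\in Q^\circ$.

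The second question takes up most of the paper. The relevant quantity is
\begin{equation}\label{eq:rho}
\rho:=\frac{d}{\sqrt{d_{l-1}d_l}}=d_1\cdots d_{l-2}\sqrt{d_{l-1}d_l}.
\end{equation}
In Theorem \ref{thm:john} we prove that (\ref{eq:FH}) can always be extended to
\[
\mathcal E\subseteq Q_1^a\opi\cdots\opi Q_l^a\subseteq Q\subseteq Q_1^a\oep\cdots\oep Q_l^a\subseteq\rho\,\mathcal E ,
\]
where $\mathcal E$ is a tensorial ellipsoid. For two factors, $\rho=\sqrt d$. Thus John's bound is achieved by a single Hilbert tensor product for all the reasonable crossnorms on a given pair of spaces. For every $l$ there are infinitely many dimensions in which $\rho$ is exactly the best constant (Proposition \ref{prop:equality}).

Finally, Theorem \ref{thm:diameter} shows that
\begin{equation}\label{eq:new}
\max\Big\{\frac{c}{(l\log l)^2},\,c(d_l)\Big\}\,\frac{d^2}{d_{l-1}d_l}\leq\Delta\leq\frac{d^2}{d_{l-1}d_l},
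\end{equation}
where $c>0$ is absolute and $c(d_l)>0$ depends only on $d_l$. For $l$ factors of dimension $n$, the diameter is therefore of order $n^{2l-2}$, both for fixed $l$ and for fixed $n$. The bound (\ref{eq:old}) is $n^{3l-2}$ in this case.

\medskip

Subsection 1.1 fixes the notation and lists the results we quote. Section 2 contains the stable characterization and the formula for two factors. Section 3 deals with approximation by tensorial ellipsoids, and Section 4 with the diameter.

Two points are left open. We do not know whether the factor on the left of (\ref{eq:new}) can be replaced by an absolute constant when $l$ and $d_l$ both tend to infinity; in that range the two bounds differ by at most a power of $\log d$. We also have no exact formula for $\tau$ when $l\geq3$.

\subsection{Preliminaries}

All spaces are real, $l\geq2$ and $2\leq d_1\leq\cdots\leq d_l$. We write
\[
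d=d_1\cdots d_l,\qquad n=d_{l-1},\qquad N=d_l,\qquad M=d_1\cdots d_{l-1}.
\]
The products of the standard basis vectors identify $\otimes_{i=1}^l\R^{d_i}$ with the Euclidean space $\R^d$. We denote by $\|\cdot\|_2$ the Euclidean norm, by $\|\cdot\|$ the operator norm between Euclidean spaces, and by $B_p^q$ the unit ball of $\ell_p^q$. The volume of a set $K$ is $|K|$, and $K^\circ=\{y:|\langle x,y\rangle|\leq1\text{ for all }x\in K\}$. A \textbf{body} is a $0$-symmetric compact convex set $K$ with nonempty interior, and $g_K$ is its Minkowski functional. The letters $c,C,C_1,C_2$ stand for positive absolute constants; the first two may change from line to line.

\subsubsection{Tensorial bodies}

The facts in this paragraph are in \cite[Sections 2--4]{FH}. Following \cite{AS06,AS17}, the projective and the injective products of bodies $Q_i\subset\R^{d_i}$, $i=1,\ldots,l$, are
\[
\opi Q_i:=\conv\{x^1\otimes\cdots\otimes x^l:x^i\in Q_i\},\qquad \oep Q_i:=(\opi Q_i^\circ)^\circ .
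\]
Both are monotone and positively homogeneous in each factor, and both commute with tensor products of linear isomorphisms. A body $Q$ is \textbf{tensorial with respect to} $Q_1,\ldots,Q_l$ if $\opi Q_i\subseteq Q\subseteq\oep Q_i$. This means that $g_Q$ is a reasonable crossnorm for the norms $g_{Q_i}$, and it implies
\begin{equation}\label{eq:cross}
g_Q(x^1\otimes\cdots\otimes x^l)=g_{Q_1}(x^1)\cdots g_{Q_l}(x^l).
\end{equation}
The balls $B_p^d$ are tensorial. The \textbf{tensorial ellipsoids} are the sets $(T_1\otimes\cdots\otimes T_l)B_2^d$ with $T_i\in GL(d_i)$.

The isomorphisms preserving decomposable vectors form a closed subgroup $\GL$ of $GL(d)$, which maps tensorial bodies to tensorial bodies. Its elements are the maps
\begin{equation}\label{eq:group}
T=(T_1\otimes\cdots\otimes T_l)U_\sigma,\qquad U_\sigma(x^1\otimes\cdots\otimes x^l)=x^{\sigma(1)}\otimes\cdots\otimes x^{\sigma(l)},
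\end{equation}
where $T_i\in GL(d_i)$ and $\sigma$ is a permutation with $d_{\sigma(i)}=d_i$. The \textbf{tensorial Banach-Mazur distance}
\[
\dt(P,Q):=\inf\{\lambda\geq1:Q\subseteq TP\subseteq\lambda Q\text{ for some }T\in\GL\}
\]
is symmetric and satisfies the multiplicative triangle inequality.

We often regard a tensor as a matrix $A:\R^M\to\R^N$, so that $x\otimes z$, with $x\in\R^M$ and $z\in\R^N$, becomes $zx^t$. Then $\langle A,B\rangle=\tr(AB^t)$. By definition, $A\in\oep Q_i$ if and only if $A(y^1\otimes\cdots\otimes y^{l-1})\in Q_l$ for all $y^i\in Q_i^\circ$. In particular, for $l=2$,
\begin{equation}\label{eq:matrices}
A\in Q_1\oep Q_2\iff AQ_1^\circ\subseteq Q_2,\qquad B\in(Q_1\opi Q_2)^\circ\iff B^tQ_2\subseteq Q_1^\circ .
\end{equation}

\subsubsection{Results from convex geometry}

By Auerbach's lemma (see \cite{TJ}), every body in $\R^q$ has a linear image lying between $B_1^q$ and $B_\infty^q$. We also use the volume estimates of Carl and Pajor \cite{CP} and Gluskin \cite{G88} (see also \cite{BP}): if $F\subset B_2^q$ has at most $k$ points, then
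\begin{equation}\label{eq:CP}
|\conv(\pm F)|^{1/q}\leq\frac{C\sqrt{\log(2+k/q)}}{q},\qquad |F^\circ|^{1/q}\geq\frac{c}{\sqrt{\log(2+k/q)}} .
\end{equation}

\section{The distance to the class of tensorial bodies}

In this section $Q$ is an arbitrary body in $\otimes_{i=1}^l\R^{d_i}$. We compare its distance to the tensorial bodies with quantities that are defined in terms of $Q$ alone.

\begin{defn}
The \textbf{tensorial defect} of $Q$ is
\[
\tau(Q):=\inf\{\lambda\geq1:P\subseteq Q\subseteq\lambda P\text{ for some tensorial body }P\}.
\]
\end{defn}

Equivalently, $\tau(Q)$ is the infimum of the numbers $\lambda\geq1$ for which there are bodies $Q_i\subset\R^{d_i}$ with
\begin{equation}\label{eq:lambda}
\opi Q_i\subseteq Q\subseteq\lambda(\oep Q_i).
\end{equation}
Indeed, if $P\subseteq Q\subseteq\lambda P$ and $P$ is tensorial with respect to the $Q_i$, then (\ref{eq:lambda}) holds. Conversely, given (\ref{eq:lambda}), we can take $P=Q\cap(\oep Q_i)$.

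For $a=a^1\otimes\cdots\otimes a^l\neq0$ and $x^i\in\R^{d_i}$, let $a[x^i]$ be the vector obtained from $a$ on replacing $a^i$ by $x^i$. The sections in (\ref{eq:FH}) are
\[
Q_i^a:=\{x^i\in\R^{d_i}:a[x^i]\in Q\}.
\]
Their projective and injective products do not depend on the factorization of $a$. For $a\in\partial Q$, let $\alpha_a(Q)$ and $\beta_a(Q)$ be the least positive numbers such that
\[
\opi Q_i^a\subseteq\alpha_a(Q)\,Q\qquad\text{and}\qquad Q\subseteq\beta_a(Q)(\oep Q_i^a).
\]
Both are at least $1$, because by (\ref{eq:cross}) the vector $a$ lies on the boundary of both products.

\begin{thm}\label{thm:stable}
For every body $Q\subset\otimes_{i=1}^l\R^{d_i}$ and every decomposable $a\in\partial Q$,
\begin{equation}\label{eq:stable}
\tau(Q)\leq\alpha_a(Q)\beta_a(Q)\leq\tau(Q)^{l+1}.
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item $Q$ is tensorial.
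\item $\tau(Q)=1$.
\item $Q\subseteq\oep Q_i^a$ for every decomposable $a\in\partial Q$.
\end{enumerate}
\end{thm}

\begin{proof}
The bodies $\alpha_a(Q)^{-1}Q_1^a,Q_2^a,\ldots,Q_l^a$ satisfy (\ref{eq:lambda}) with $\lambda=\alpha_a(Q)\beta_a(Q)$. This gives the first inequality.

Now let $\lambda$ and $Q_i$ satisfy (\ref{eq:lambda}). Put $t_i=\prod_{j\neq i}g_{Q_j}(a^j)$ and $t=t_1\cdots t_l$. Evaluating the Minkowski functionals of the three bodies in (\ref{eq:lambda}) at $a[x^i]$, we get
\[
\lambda^{-1}t_i\,g_{Q_i}(x^i)\leq g_{Q_i^a}(x^i)\leq t_i\,g_{Q_i}(x^i).
\]
That is, $Q_i\subseteq t_iQ_i^a\subseteq\lambda Q_i$. Hence
\[
t(\opi Q_i^a)\subseteq\lambda^l(\opi Q_i)\subseteq\lambda^lQ,\qquad Q\subseteq\lambda(\oep Q_i)\subseteq\lambda t(\oep Q_i^a).
\]
Thus $\alpha_a(Q)\leq\lambda^l/t$ and $\beta_a(Q)\leq\lambda t$, which proves (\ref{eq:stable}).

It is clear that (1) implies (2), and (2) implies (3) by (\ref{eq:stable}). Assume (3) and write $g=g_Q$. By (\ref{eq:cross}) and homogeneity, any two nonzero decomposable vectors $a$ and $x$ satisfy
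\[
g(a[x^1])\cdots g(a[x^l])\leq g(a)^{l-1}g(x).
\]
Take $x=a[x^i,x^j]$, the vector obtained by replacing only the factors $i\neq j$. Then
\[
g(a[x^i])\,g(a[x^j])\leq g(a)\,g(a[x^i,x^j]).
\]
Exchanging the roles of $a^i$ and $x^i$ gives the opposite inequality. Therefore the quotient $g(a[x^i])/g(a)$ does not depend on the factors $a^j$, $j\neq i$. Fix $a\in\partial Q$ and pass from $a$ to an arbitrary nonzero decomposable $x$, one factor at a time. We obtain $g(x)=\prod_ig(a[x^i])=\prod_ig_{Q_i^a}(x^i)$. So $\opi Q_i^a\subseteq Q$, and (1) holds.
\end{proof}

The exponent in (\ref{eq:stable}) cannot be lowered, even for bodies arbitrarily close to the Euclidean ball.

\begin{prop}\label{prop:exponent}
For every $1\leq\lambda\leq2$ there are a body $Q$ and a decomposable $a\in\partial Q$ such that $\tau(Q)=\lambda$ and $\alpha_a(Q)\beta_a(Q)=\lambda^{l+1}$. If $d_1\geq3$, this holds for every $\lambda\geq1$.
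\end{prop}

\begin{proof}
In each $\R^{d_i}$ choose unit vectors $a^i,x^i,y^i$ whose pairwise scalar products have modulus at most $1/\lambda$. Three equiangular lines in a plane provide them if $\lambda\leq2$, and orthonormal vectors do if $d_i\geq3$. Let $a,x,y$ be the corresponding decomposable vectors, and set
\[
\mathcal U=\{y,a[x^1],\ldots,a[x^l]\},\quad\mathcal V=\{a,x,a[y^1],\ldots,a[y^l]\},\quad Q=\conv(B_2^d\cup\pm\lambda\,\mathcal U).
\]
Since $B_2^d\subseteq Q\subseteq\lambda B_2^d$, we have $\tau(Q)\leq\lambda$. Any $u\in\mathcal U$ and $v\in\mathcal V$ use different letters in at least one factor, so $|\langle u,v\rangle|\leq1/\lambda$. Hence $\mathcal V\subset Q\cap Q^\circ$, and $g_Q=1$ on $\mathcal V$. In particular, $a\in\partial Q$.

Since $\lambda x^i\in Q_i^a$ for all $i$ and $g_Q(x)=1$, we get $\alpha_a(Q)\geq\lambda^l$. Since $g_{Q_i^a}(y^i)=1$ for all $i$ and $\lambda y\in Q$, we get $\beta_a(Q)\geq\lambda$. The conclusion follows from (\ref{eq:stable}).
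\end{proof}

\subsection{An exact formula for two factors}

Let $l=2$. Denote by $\Sigma_k$ the compact set of all the products
\[
A_1B_1^t\cdots A_kB_k^t,\qquad A_j\in Q,\ B_j\in Q^\circ,
\]
with $\Sigma_0=\{I_N\}$, and let $r_k(Q)$ be the largest spectral radius of a matrix in $\Sigma_k$. Note that $r_k(Q)\geq1$: if $A\in\partial Q$ has rank one and $B\in Q^\circ$ satisfies $\langle A,B\rangle=1$, then $1$ is an eigenvalue of $AB^t$.

\begin{thm}\label{thm:spectral}
For every body $Q\subset\R^n\otimes\R^N$ and every $k\geq2$,
\[
\tau(Q)^{k-1}\leq r_k(Q)\leq\tau(Q)^k .
\]
Consequently, $\tau(Q)=\lim_kr_k(Q)^{1/k}$, and $Q$ is tensorial if and only if $r_2(Q)\leq1$.
\end{thm}

The limit is the joint spectral radius of $\Sigma_1$ (see \cite{RS,BW}). The norm $q$ in the proof is a finite version of the one constructed by Rota and Strang \cite{RS}.

\begin{proof}
If (\ref{eq:lambda}) holds, then (\ref{eq:matrices}) gives $AB^tQ_2\subseteq\lambda Q_2$ for all $A\in Q$ and $B\in Q^\circ$. So every matrix in $\Sigma_k$ has norm at most $\lambda^k$ on $(\R^N,g_{Q_2})$. This proves the second inequality.

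For the first one, put $\lambda=r_k(Q)^{1/(k-1)}\geq1$. Fix $b\in\R^n\setminus\{0\}$ and consider the norm $p(z)=g_Q(zb^t)$ on $\R^N$. Let $S\in\Sigma_{k-1}$ and $p(z)\leq1$. For $B\in Q^\circ$, the matrix $S(zb^t)B^t$ belongs to $\Sigma_k$. It has rank at most one, so its spectral radius is the modulus of its trace. Thus
\begin{equation}\label{eq:rankone}
p(Sz)=\max_{B\in Q^\circ}\tr(Szb^tB^t)\leq r_k(Q)=\lambda^{k-1}.
\end{equation}
Define a second norm on $\R^N$ by
\[
q(z)=\max_{0\leq j\leq k-2}\ \max_{S\in\Sigma_j}\lambda^{-j}p(Sz).
\]
By (\ref{eq:rankone}), the maximum is unchanged if we also allow $j=k-1$. Hence $q(AB^tz)\leq\lambda q(z)$ for all $A\in Q$ and $B\in Q^\circ$. Let $Q_2$ be the unit ball of $q$, and let $Q_1$ be the body determined by
\[
Q_1^\circ=\conv\{B^tz:B\in Q^\circ,\ z\in Q_2\}.
\]
Then $B^tQ_2\subseteq Q_1^\circ$ for every $B\in Q^\circ$, and $AQ_1^\circ\subseteq\lambda Q_2$ for every $A\in Q$. By (\ref{eq:matrices}), these are the two inclusions in (\ref{eq:lambda}). So $\tau(Q)\leq\lambda$. The last assertion follows from the case $k=2$ and Theorem \ref{thm:stable}.
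\end{proof}

\section{Approximation by tensorial ellipsoids}

In this section we prove the analogue of John's theorem for tensorial bodies, with the constant $\rho$ of (\ref{eq:rho}), and we exhibit bodies for which it is exact.

\begin{thm}\label{thm:john}
For any bodies $Q_i\subset\R^{d_i}$, $i=1,\ldots,l$, there is a tensorial ellipsoid $\mathcal E$ such that
\[
\mathcal E\subseteq Q_1\opi\cdots\opi Q_l\subseteq Q_1\oep\cdots\oep Q_l\subseteq\rho\,\mathcal E .
\]
\end{thm}

Together with the triangle inequality, the theorem gives at once:

\begin{cor}\label{cor:upper}
All tensorial bodies $P,Q$ satisfy $\dt(Q,B_2^d)\leq\rho$ and $\dt(P,Q)\leq\rho^2$.
\end{cor}

The Euclidean structures on the two largest factors will be chosen jointly, by minimizing the volume among the \emph{tensorial} ellipsoids that contain their injective product. The next lemma is John's variational argument \cite{John} for this restricted problem. The conditions (\ref{eq:balanced}) are the doubly stochastic normalization familiar from operator scaling \cite{Gu}.

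\begin{lem}\label{lem:position}
Let $K_0\subset\R^n\otimes\R^N$ be a body. There are $T_1\in GL(n)$ and $T_2\in GL(N)$ such that $K=(T_1\otimes T_2)K_0$ is contained in $B_2^{nN}$, and some random matrix $A$ taking finitely many values in $K$ satisfies
\begin{equation}\label{eq:balanced}
\E\,A^tA=\frac1nI_n,\qquad\E\,AA^t=\frac1NI_N .
\end{equation}
\end{lem}

\begin{proof}
Consider $f(T_1,T_2)=\max_{A\in K_0}\|T_2AT_1^t\|_2$ on the pairs with $\det T_1=\det T_2=1$. If $rB_2^{nN}\subseteq K_0$, then $f\geq r\|T_1\|\|T_2\|$, and both norms are at least $1$. So $f$ has compact sublevel sets and attains its minimum. Let $K$ be the image of $K_0$ under a minimizing pair, rescaled so that $\max_{A\in K}\|A\|_2=1$. Let $\mathcal C=\{A\in K:\|A\|_2=1\}$.

It suffices to show that $(I_n/n,I_N/N)$ lies in the convex hull of the compact set $\{(A^tA,AA^t):A\in\mathcal C\}$. If it does not, there are symmetric matrices $H_1,H_2$ such that
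\[
\tr(H_1A^tA)+\tr(H_2AA^t)<\frac{\tr H_1}{n}+\frac{\tr H_2}{N}\qquad\text{for all }A\in\mathcal C .
\]
Adding a multiple of the identity to $H_1$ or $H_2$ changes both sides by the same amount. We may thus assume that $\tr H_1=\tr H_2=0$.

The function $\varphi(s,A)=\|e^{sH_2}Ae^{sH_1}\|_2^2$ then satisfies $\partial_s\varphi(0,A)<0$ on $\mathcal C$. By compactness, $\partial_s\varphi<0$ on $[0,s_0]\times O$ for some $s_0>0$ and some open set $O\supset\mathcal C$. On the compact set $K\setminus O$ we have $\varphi(0,\cdot)<1$. Hence $\max_{A\in K}\varphi(s,A)<1$ for small $s>0$. Since $\det e^{sH_1}=\det e^{sH_2}=1$, this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:john}]
The statement is unaffected if we replace each $Q_i$ by a linear image of it.

\textit{Step 1.} Let $l=2$. We may assume that $K=Q_1\oep Q_2$ is as in Lemma \ref{lem:position}. Let $A,A'$ be independent copies of the random matrix in (\ref{eq:balanced}), and let $B\in(Q_1\opi Q_2)^\circ$. By (\ref{eq:matrices}),
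\[
AB^tA'Q_1^\circ\subseteq AB^tQ_2\subseteq AQ_1^\circ\subseteq Q_2 .
\]
So $AB^tA'$ belongs to $K$, and hence to $B_2^{nN}$. By independence,
\[
1\geq\E\|AB^tA'\|_2^2=\E\tr\big(A^tA\,B^t\,A'(A')^t\,B\big)=\frac{\|B\|_2^2}{nN}.
\]
This shows that $(Q_1\opi Q_2)^\circ\subseteq\sqrt{nN}B_2^{nN}$. Taking polars,
\begin{equation}\label{eq:two}
\frac{1}{\sqrt{nN}}B_2^{nN}\subseteq Q_1\opi Q_2\subseteq Q_1\oep Q_2\subseteq B_2^{nN}.
\end{equation}

\textit{Step 2.} Let $l\geq3$ and $k=d_1\cdots d_{l-2}$. We may assume that (\ref{eq:two}) holds for the pair $Q_{l-1},Q_l$. By Auerbach's lemma, we may also assume that the standard basis of $\R^{d_i}$ lies in $Q_i\cap Q_i^\circ$ for $i\leq l-2$. Write a tensor as $u=\sum_{j=1}^ke_j\otimes u_j$, where $(e_j)$ is the product basis of the first $l-2$ factors and $u_j\in\R^n\otimes\R^N$.

If $u\in\oep Q_i$, then every $u_j$ belongs to $Q_{l-1}\oep Q_l$, so $\|u\|_2\leq\sqrt k$. On the other hand, for every $u$,
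\[
g_{\opi Q_i}(u)\leq\sum_{j=1}^kg_{Q_{l-1}\opi Q_l}(u_j)\leq\sqrt{nN}\sum_{j=1}^k\|u_j\|_2\leq\sqrt d\,\|u\|_2 .
\]
Since $\sqrt{kd}=\rho$, the ellipsoid $\mathcal E=d^{-1/2}B_2^d$ has the required property.
\end{proof}

\subsection{Cases of equality}

For $l\geq3$ our examples are built from orthogonal tensors, whose extremal properties are studied in \cite{LNSU}.

\begin{prop}\label{prop:equality}
There is a tensorial body $Q$ with $\dt(Q,B_2^d)=\rho$ in each of the following cases:
\begin{enumerate}
\item $l=2$.
\item $l\geq3$, $n$ divides $N$, and for each $i\leq l-2$ there is a linear map $\gamma_i$ from $\R^{d_i}$ to the $n\times n$ matrices which sends unit vectors to orthogonal matrices.
\end{enumerate}
\end{prop}

Multiplication of complex numbers, quaternions or octonions provides the maps $\gamma_i$ whenever $n\in\{2,4,8\}$.

\begin{proof}
In case (1) take $Q=B_1^d$, whose classical Banach-Mazur distance to $B_2^d$ is already $\sqrt d$ (see \cite{TJ}). In case (2), define $w\in\R^{d_1}\otimes\cdots\otimes\R^{d_{l-1}}\otimes\R^n$ by
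\[
\langle w,x^1\otimes\cdots\otimes x^l\rangle=\langle\gamma_1(x^1)\cdots\gamma_{l-2}(x^{l-2})x^{l-1},x^l\rangle .
\]
It belongs to the injective product of the Euclidean balls, and $\|w\|_2^2=M$. If we contract $w$ with a unit vector in the $i$-th factor, the Euclidean norm of the result does not depend on that vector. So the Gram matrix of the slices of $w$ along this factor is a multiple of the identity. Writing $H^{(i)}$ for a matrix $H$ acting on the $i$-th factor, we deduce that
\begin{equation}\label{eq:traceless}
\langle H^{(i)}w,w\rangle=0\qquad\text{whenever }\tr H=0 .
\end{equation}
Let $w'=J^{(1)}w$, where $J$ is the cyclic shift of $\R^{d_1}$. Since $J$ is orthogonal and has trace zero, $w'$ has the same properties as $w$, and $\langle w,w'\rangle=0$.

Write $\R^N=\R^n\otimes\R^r$. Put $Q_i=B_2^{d_i}$ for $i<l$, $Q_l=B_2^n\opi B_1^r$, and
\[
\mathcal U=\{w\otimes e_j:1\leq j\leq r\},\qquad\mathcal V=\{w'\otimes\xi:\xi\in\{-1,1\}^r\}.
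\]
Then $\mathcal U\subset\oep Q_i$, $\mathcal V\subset(\opi Q_i)^\circ$, and $\mathcal U$ is orthogonal to $\mathcal V$. Hence $Q=\conv((\opi Q_i)\cup\pm\mathcal U)$ is tensorial and $\mathcal V\subset Q^\circ$. Moreover, if $H$ is a $d_i\times d_i$ matrix of trace zero, then $u\mapsto\langle H^{(i)}u,u\rangle$ has mean zero on $\mathcal U$ and on $\mathcal V$. For $i<l$ this is (\ref{eq:traceless}). For $i=l$ it is (\ref{eq:traceless}) applied to the sum of the $r$ diagonal $n\times n$ blocks of $H$.

Suppose that $B_2^d\subseteq TQ\subseteq\lambda B_2^d$ with $T\in\GL$. By (\ref{eq:group}), $T^tT$ is a tensor product of positive definite matrices. So $T^tT=se^G$, where $s>0$, $G=\sum_iH_i^{(i)}$, and each $H_i$ is symmetric of trace zero. Since $e^{\pm G}\geq I\pm G$, averaging over $\mathcal U$ and over $\mathcal V$ gives
\[
\lambda^2\geq\max_{u\in\mathcal U}\|Tu\|_2^2\geq sM,\qquad1\geq\max_{v\in\mathcal V}\|(T^t)^{-1}v\|_2^2\geq s^{-1}Mr .
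\]
Thus $\lambda\geq M\sqrt r=\rho$. Corollary \ref{cor:upper} gives the opposite bound for $\dt(Q,B_2^d)$.
\end{proof}

\section{The diameter of the compactum of tensorial bodies}

We now show that both estimates of Corollary \ref{cor:upper} have the right order. Recall that $\Delta$ is the supremum of $\dt(P,Q)$ over all tensorial bodies $P,Q\subset\otimes_{i=1}^l\R^{d_i}$. Throughout the section, $L=l\log l$.

\begin{thm}\label{thm:diameter}
For all $l\geq2$ and $2\leq d_1\leq\cdots\leq d_l$ we have $\Delta\leq\rho^2$, and:
\begin{enumerate}
\item $\Delta\geq c\rho^2/L^2$, where $c>0$ is an absolute constant.
\item $\Delta\geq c(d_l)\rho^2$, where $c(d_l)>0$ depends only on $d_l$.
\end{enumerate}
\end{thm}

The upper bound is in Corollary \ref{cor:upper}. Before proving the lower bounds, we draw two consequences. We write $\delta^{BM}$ for the classical Banach-Mazur distance.

\begin{cor}
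\begin{enumerate}
\item For every tensorial body $P$, and in particular for $P=B_2^d$, there is a tensorial body $Q$ with $\dt(P,Q)\geq c\rho/L$.
\item If $l\geq3$, there are tensorial bodies with $\dt(P,Q)\geq cL^{-2}d_1\cdots d_{l-2}\,\delta^{BM}(P,Q)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from $\Delta\leq\sup_Q\dt(P,Q)^2$. The second follows from $\delta^{BM}\leq d$ and $\rho^2=d_1\cdots d_{l-2}\,d$.
\end{proof}

Both lower bounds will be obtained by estimating determinants.

\begin{lem}\label{lem:det}
Let $P,Q$ be tensorial bodies and $\theta>0$. If $|\det T|\leq\theta^d$ for every $T\in\GL$ such that $TP\subseteq Q$ or $TQ\subseteq P$, then $\dt(P,Q)\geq\theta^{-2}$.
\end{lem}

\begin{proof}
If $Q\subseteq TP\subseteq\lambda Q$, apply the hypothesis to $T/\lambda$ and to $T^{-1}$. Multiplying the two inequalities gives $\lambda^{-d}\leq\theta^{2d}$.
\end{proof}

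\subsection{Random tensorial bodies}

We follow Gluskin's scheme \cite{G81}, in which a volume estimate for a single operator is combined with a discretization of the set of operators. To keep the random bodies tensorial, we let the norm on the last factor depend on their random vertices. Put
\[
W=B_2^{d_1}\oep\cdots\oep B_2^{d_l},\qquad\Pi=B_2^{d_1}\opi\cdots\opi B_2^{d_{l-1}}\subset\R^M .
\]
A matrix $A$ belongs to $W$ if and only if $A\Pi\subseteq B_2^N$. In that case its columns have length at most $1$, so $W\subseteq\sqrt MB_2^d$. For $\mathbf A=(A_1,\ldots,A_N)\in W^N$, define
\begin{align*}
Z(\mathbf A)&=\conv\big(B_1^N\cup A_1\Pi\cup\cdots\cup A_N\Pi\big),\\
P(\mathbf A)&=\conv\Big(\big(B_2^{d_1}\opi\cdots\opi B_2^{d_{l-1}}\opi Z(\mathbf A)\big)\cup\{\pm A_1,\ldots,\pm A_N\}\Big).
\end{align*}
Since $A_j\Pi\subseteq Z(\mathbf A)$ for every $j$, the body $P(\mathbf A)$ is tensorial with respect to $B_2^{d_1},\ldots,B_2^{d_{l-1}}$ and $Z(\mathbf A)$. Also,
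\[
B_1^N\subseteq Z(\mathbf A)\subseteq B_2^N,\qquad B_1^d\subseteq P(\mathbf A)\subseteq W .
\]

\begin{lem}\label{lem:volumes}
For every $\mathbf A\in W^N$,
\[
|W|^{1/d}\geq\frac{c}{\sqrt{LN}},\qquad|Z(\mathbf A)|^{1/N}\leq\frac{C\sqrt{Ln}}{N},\qquad|P(\mathbf A)|^{1/d}\leq\frac{C\sqrt{Ln}}{d}.
\]
In particular, $|P(\mathbf A)|\leq(C_1L/\rho)^d\,|W|$.
\end{lem}

\begin{proof}
Take a $\frac1{2l}$-net $\mathcal N_i$ of the unit sphere of $\R^{d_i}$ with at most $(1+4l)^{d_i}\leq l^{4d_i}$ points. Then $(1-\frac1{2l})B_2^{d_i}\subseteq\conv\mathcal N_i$. Let $\mathcal N$ be the set of the vectors $x^1\otimes\cdots\otimes x^{l-1}$ with $x^i\in\mathcal N_i$, and let $\mathcal N'$ be the analogous set for all $l$ factors. They have at most $e^{4Ln}$ and $e^{4LN}$ points, respectively. As $(1-\frac1{2l})^l\geq\frac12$,
\[
\Pi\subseteq2\conv(\pm\mathcal N),\qquad W\supseteq\tfrac12(\mathcal N')^\circ .
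\]
The first estimate now follows from (\ref{eq:CP}).

The set $V=\{e_1,\ldots,e_N\}\cup\bigcup_jA_j\mathcal N\subset B_2^N$ has at most $2Ne^{4Ln}$ points, and $Z(\mathbf A)\subseteq2\conv(\pm V)$. So (\ref{eq:CP}) gives the second estimate.

Next, $P(\mathbf A)\subseteq4\conv(\pm F)$, where
\[
F=\{A_1,\ldots,A_N\}\cup\{x\otimes v:x\in\mathcal N,\ v\in V\}
\]
has at most $3Ne^{8Ln}$ points. Let $D$ be the map of $\R^d$ which is multiplication by $\sqrt M$ on the span of $A_1,\ldots,A_N$, and the identity on its orthogonal complement. Then $D^{-1}F\subset B_2^d$ and
\[
(\det D)^{1/d}\leq M^{N/(2d)}=M^{1/(2M)}\leq2 .
\]
The third estimate follows from (\ref{eq:CP}) applied to $D^{-1}F$. The last assertion holds because $\rho=d/\sqrt{nN}$.
\end{proof}

\begin{lem}\label{lem:classes}
Let $\mathbf B\in W^N$. The set $\mathcal T=\{T\in\GL:TB_1^d\subseteq P(\mathbf B)\}$ can be split into at most $C_2^{Nd}$ classes, in such a way that $(T-T')W\subseteq P(\mathbf B)$ whenever $T$ and $T'$ are in the same class.
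\end{lem}

\begin{proof}
Write $Z=Z(\mathbf B)$. For each $T\in\mathcal T$ fix a representation (\ref{eq:group}) in which, for $i<l$, the longest column $x^i$ of $T_i$ has length $1$. Since $U_\sigma$ permutes the standard basis, $x^1\otimes\cdots\otimes x^{l-1}\otimes T_le_j\in P(\mathbf B)$ for all $j$. By (\ref{eq:cross}), $T_l$ belongs to the set $Z^N$ of matrices whose columns lie in $Z$. In particular, $\|T_i\|\leq\sqrt{d_i}$ for every $i\leq l$.

Put $\eta=1/(M^3N)$. Suppose that $T,T'\in\mathcal T$ have the same permutation $\sigma$ and that
\begin{equation}\label{eq:close}
\|T_i-T_i'\|\leq\eta\sqrt{d_i},\qquad i=1,\ldots,l .
\end{equation}
We change one factor at a time and use $l\leq2^{l-1}\leq M$ to obtain
\[
\|T-T'\|\leq l\eta\sqrt d\leq\frac1{M\sqrt N}.
\]
Thus $(T-T')W\subseteq d^{-1/2}B_2^d\subseteq B_1^d\subseteq P(\mathbf B)$. It remains to count the classes needed to ensure (\ref{eq:close}).

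If $K'\subseteq K$ are bodies in $\R^q$, then $K$ can be split into at most $5^q|K|/|K'|$ sets of $g_{K'}$-diameter at most $1$. Indeed, take a maximal $\frac12$-separated subset of $K$ for $g_{K'}$. The translates of $\frac12K'$ by its points cover $K$, while those of $\frac14K'$ have disjoint interiors and lie in $\frac54K$.

Let $\mathcal O_m=B_2^m\oep B_2^m$ be the unit ball of the operator norm on $m\times m$ matrices. For $i<l$ we take $K=\sqrt{d_i}\,\mathcal O_{d_i}$ and $K'=\eta K$, and get at most $(5M^3N)^{d_i^2}$ sets. For $i=l$ we take $K=Z^N$ and $K'=\eta\sqrt N\,\mathcal O_N$. Here $K'\subseteq K$ because $\eta\sqrt NB_2^N\subseteq B_1^N\subseteq Z$. The first estimate of Lemma \ref{lem:volumes}, for two factors of dimension $N$, gives $|K'|^{1/N^2}\geq c\eta$. By the second estimate, and since $Ln\leq M^3$, the number of sets is at most
\[
\Big(\frac{C\sqrt{Ln}}{\eta N}\Big)^{N^2}\leq(CM^5)^{N^2}.
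\]

With $s=d_1^2+\cdots+d_{l-1}^2$, the logarithm of the number of classes is therefore at most
\[
\log l!+s\log(5M^3)+s\log N+N^2\log(CM^5).
\]
We have $l-1\leq\log_2M$, and so $s\leq N^2\log_2M$. We also have $s\leq N(d_1+\cdots+d_{l-1})\leq NM$. These three bounds, used in this order, show that each of the first three terms is at most $CMN^2=CNd$. The same is clear for the last one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diameter} (1)]
Let $\theta=4C_1C_2L/\rho$. Let $\Omega$ be the set of pairs $(\mathbf A,\mathbf B)\in W^N\times W^N$ for which some $T\in\GL$ satisfies
\begin{equation}\label{eq:bad}
TP(\mathbf A)\subseteq P(\mathbf B)\qquad\text{and}\qquad|\det T|\geq\theta^d .
\end{equation}
Such maps send $B_1^d$ into $W$, so they lie in a fixed compact subset of $\GL$. As $P(\mathbf A)$ depends continuously on $\mathbf A$, the set $\Omega$ is closed. We estimate its probability when all the $A_j$ and $B_j$ are independent and uniformly distributed in $W$.

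Fix $\mathbf B$. In each class of Lemma \ref{lem:classes} which contains a map with $|\det|\geq\theta^d$, choose one such map. These choices do not depend on $\mathbf A$. If $T$ satisfies (\ref{eq:bad}), then $T\in\mathcal T$, and the map $T_0$ chosen in its class satisfies
\[
T_0A_j=TA_j+(T_0-T)A_j\in2P(\mathbf B),\qquad j=1,\ldots,N .
\]
For a fixed $T_0$, by Lemma \ref{lem:volumes}, these $N$ conditions hold with probability at most
\[
\Big(\frac{2^d\,|P(\mathbf B)|}{|\det T_0|\,|W|}\Big)^N\leq\Big(\frac{2C_1L}{\theta\rho}\Big)^{Nd}=(2C_2)^{-Nd}.
\]
Summing over the classes and integrating in $\mathbf B$, we see that $\Omega$ has probability at most $2^{-Nd}<\frac12$. Hence there are $\mathbf A,\mathbf B$ such that neither $(\mathbf A,\mathbf B)$ nor $(\mathbf B,\mathbf A)$ belongs to $\Omega$. By Lemma \ref{lem:det}, $\dt(P(\mathbf A),P(\mathbf B))\geq\theta^{-2}=c\rho^2/L^2$.
\end{proof}

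\subsection{Many factors of bounded dimension}

When $d_l$ is bounded, the loss in $l$ is avoided by using products of Clifford matrices instead of random tensors. A bounded number of factors will serve to tell the two bodies apart.

Fix $k=k(N)$ with $2^{k-1}>kN^2$. For $l\geq k$, put $X=\R^{d_1}\otimes\cdots\otimes\R^{d_k}$. Let $\mathcal S$ be the set of linear maps $S:X\to X$ of the form
\begin{equation}\label{eq:cone}
\langle S(u^1\otimes\cdots\otimes u^k),v^1\otimes\cdots\otimes v^k\rangle=\prod_{i=1}^kb_i(u^{\nu(i)},v^i),
\end{equation}
where $\nu$ is any permutation of $\{1,\ldots,k\}$ and $b_i$ is any bilinear form on $\R^{d_{\nu(i)}}\times\R^{d_i}$.

\begin{proof}[Proof of Theorem \ref{thm:diameter} (2)]
By part (1), we may assume that $l>2k$. Write $\R^d=X\otimes Y$. Let $E,F\subset X$ and $\kappa=\kappa(N)$ be given by Lemma \ref{lem:generic}, which is proved at the end of the section. The bodies
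\[
P=\conv\big(W^\circ\cup(W\cap(E\otimes Y))\big),\qquad Q=\conv\big(W^\circ\cup(W\cap(F\otimes Y))\big)
\]
lie between $W^\circ=\opi B_2^{d_i}$ and $W$, so they are tensorial. Note that $W\cap(F^\perp\otimes Y)\subseteq Q^\circ$.

Let $T\in\GL$ satisfy $TP\subseteq Q$. Write $T=t(T_1\otimes\cdots\otimes T_l)U_\sigma$ with $|\det T_i|=1$ and $t=|\det T|^{1/d}$. Set
\[
I=\{i:i>k\text{ and }\sigma(i)>k\},\qquad d_I=\prod_{i\in I}d_i\geq N^{-2k}d .
\]

\textit{Step 1.} We find $w,w'$ in the injective product of the balls $B_2^{d_i}$, $i\in I$, such that
\begin{equation}\label{eq:mu}
\mu:=\big\langle(\otimes_{i\in I}T_i)w,w'\big\rangle\geq2^{-N}d_I .
\end{equation}
Left multiplication in the Clifford algebra of $\R^N$ is a linear map $\gamma$ from $\R^N$ to the $2^N\times2^N$ matrices which sends unit vectors to orthogonal matrices. Consider the ordered product $\prod_{i\in I}\gamma(z^i)$, with $z^i\in\R^{d_i}\subseteq\R^N$. Its $4^N$ entries are multilinear forms of norm at most $1$, that is, tensors in the injective product. The squares of their Euclidean norms add up to $2^Nd_I$. So one of them, $w_0$, satisfies $\|w_0\|_2^2\geq2^{-N}d_I$.

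Let $T_i=O_iG_i$ be the polar decomposition, and let $R=\otimes_{i\in I}R_i$, where the $R_i$ are independent Haar distributed orthogonal matrices. Since $\det G_i=1$, we have $\tr G_i\geq d_i$, and
\[
\E\big\langle(\otimes_{i\in I}G_i)Rw_0,Rw_0\big\rangle=\|w_0\|_2^2\prod_{i\in I}\frac{\tr G_i}{d_i}\geq\|w_0\|_2^2 .
\]
Thus, for some $R$, (\ref{eq:mu}) holds with $w=Rw_0$ and $w'=(\otimes_{i\in I}O_i)w$.

\textit{Step 2.} For each $i\notin I$ choose unit vectors $x^{\sigma(i)},y^i$ with $\langle T_ix^{\sigma(i)},y^i\rangle=\|T_i\|\geq1$. Define $\bar w\in Y$ by placing the $i$-th factor of $w$ in position $\sigma(i)$, $i\in I$, and the vector $x^j$ in each remaining position $j>k$. Define $\bar w'\in Y$ by placing $w'$ in the positions $I$, and the vector $y^i$ in each remaining position $i>k$. Let $S:X\to X$ be given by
\[
\langle Su,v\rangle=t^{-1}\langle T(u\otimes\bar w),v\otimes\bar w'\rangle .
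\]
For decomposable $u,v\in X$, with the convention $u^j=x^j$ and $v^j=y^j$ for $j>k$, this reads
\[
\langle Su,v\rangle=\mu\prod_{i\notin I}\langle T_iu^{\sigma(i)},v^i\rangle .
\]
Each of the variables $u^1,\ldots,u^k,v^1,\ldots,v^k$ occurs in exactly one term of the product. The terms containing only a variable $u^j$ are as many as those containing only a variable $v^i$. Pairing them, we see that $S\in\mathcal S$. The choice $u^j=x^j$, $v^j=y^j$ for $j\leq k$ shows that $\|S\|\geq\mu$.

By Lemma \ref{lem:generic}, there are unit vectors $u\in E$ and $v\in F^\perp$ with $\langle Su,v\rangle\geq\kappa\mu$. Both $u\otimes\bar w$ and $v\otimes\bar w'$ belong to $W$. Hence the first is in $P$ and the second is in $Q^\circ$, so $t\kappa\mu\leq1$. By (\ref{eq:mu}),
\[
|\det T|^{1/d}=t\leq\frac{2^NN^{2k}}{\kappa d}.
\]
The same argument applies if $TQ\subseteq P$. Lemma \ref{lem:det} now gives $\dt(P,Q)\geq c(N)d^2\geq c(N)\rho^2$.
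\end{proof}

\begin{lem}\label{lem:generic}
There are subspaces $E,F\subset X$ and a number $\kappa>0$, depending only on $N$, with the following property. For every $S\in\mathcal S$ there are unit vectors $u\in E$ and $v\in F^\perp$ with $\langle Su,v\rangle\geq\kappa\|S\|$, and the same holds with $E$ and $F$ interchanged.
\end{lem}

\begin{proof}
For each $\nu$, the maps (\ref{eq:cone}) are the decomposable vectors of a tensor product of $k$ spaces of bilinear forms. So $\mathcal S$ is a closed semialgebraic cone of dimension at most $kN^2$. Let $h=\dim X$ and $p=\lfloor h/2\rfloor\geq2^{k-1}>kN^2$. Let $\mathcal G$ be the Grassmannian of $p$-dimensional subspaces of $X$.

For a fixed $S\neq0$, the pairs $(E,F)\in\mathcal G^2$ with $SE\subseteq F$ form a set of codimension at least $p$. Indeed, if $SE=\{0\}$, then $E$ lies in a fixed hyperplane, which is a condition of codimension $p$. For any other $E$, the subspace $F$ must contain a given nonzero vector, which is a condition of codimension $h-p\geq p$. Consequently, the semialgebraic set
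\[
\{(S,E,F)\in(\mathcal S\setminus\{0\})\times\mathcal G^2:SE\subseteq F\}
\]
has dimension smaller than $\dim\mathcal G^2$, and its projection to $\mathcal G^2$ has measure zero.

We can therefore choose $E,F$ so that no nonzero $S\in\mathcal S$ maps $E$ into $F$ or $F$ into $E$. The compactness of $\{S\in\mathcal S:\|S\|=1\}$ provides $\kappa>0$. Once $N$ is given there are finitely many possible tuples $(d_1,\ldots,d_k)$, so $\kappa$ can be taken to depend only on $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPSW} G. Aubrun, L. Lami, C. Palazuelos, S. J. Szarek and A. Winter, \emph{Universal gaps for XOR games from estimates on tensor norm ratios}, Comm. Math. Phys. 375 (2020), 679--724.

\bibitem{AM} G. Aubrun and A. M\"uller-Hermes, \emph{Asymptotic tensor powers of Banach spaces}, arXiv:2110.12828.

\bibitem{AS06} G. Aubrun and S. J. Szarek, \emph{Tensor products of convex sets and the volume of separable states on $N$ qudits}, Phys. Rev. A 73 (2006), 022109.

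\bibitem{AS17} G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach}, Math. Surveys Monogr. 223, Amer. Math. Soc., 2017.

\bibitem{BP} K. Ball and A. Pajor, \emph{Convex bodies with few faces}, Proc. Amer. Math. Soc. 110 (1990), 225--231.

\bibitem{BW} M. A. Berger and Y. Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.

\bibitem{CP} B. Carl and A. Pajor, \emph{Gelfand numbers of operators with values in a Hilbert space}, Invent. Math. 94 (1988), 479--504.

\bibitem{FV} M. A. Facas Vicente and J. Vit\'oria, \emph{Sharp stability and extremal cross-norms for tensorial metric reduction}, arXiv:2612.09943.

\bibitem{FH} M. Fern\'andez-Unzueta and L. F. Higueras-Monta\~no, \emph{Convex bodies associated to tensor norms}, J. Convex Anal. 26 (2019), 1297--1320; arXiv:1807.05625.

\bibitem{FH2} M. Fern\'andez-Unzueta and L. F. Higueras-Monta\~no, \emph{A general theory of tensor products of convex sets in Euclidean spaces}, arXiv:1906.11377.

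\bibitem{G81} E. D. Gluskin, \emph{Diameter of the Minkowski compactum is approximately equal to $n$}, Funct. Anal. Appl. 15 (1981), 57--58.

\bibitem{G88} E. D. Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. 64 (1989), 85--96.

\bibitem{Gu} L. Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. System Sci. 69 (2004), 448--484.

\bibitem{H} L. F. Higueras-Monta\~no, \emph{A hyperspace of convex bodies arising from tensor norms}, arXiv:1910.11361.

\bibitem{HJ} L. F. Higueras-Monta\~no and N. Jonard-P\'erez, \emph{On the topology of some hyperspaces of convex bodies associated to tensor norms}, arXiv:2104.14509.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, 1948, 187--204.

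\bibitem{LNSU} Z. Li, Y. Nakatsukasa, T. Soma and A. Uschmajew, \emph{On orthogonal tensors and best rank-one approximation ratio}, SIAM J. Matrix Anal. Appl. 39 (2018), 400--425.

\bibitem{RS} G.-C. Rota and G. Strang, \emph{A note on the joint spectral radius}, Indag. Math. 22 (1960), 379--381.

\bibitem{TJ} N. Tomczak-Jaegermann, \emph{Banach-Mazur Distances and Finite-Dimensional Operator Ideals}, Longman, 1989.

\end{thebibliography}

\end{document}
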